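\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\loc}{\operatorname{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{Rk}[thm]{Remark}

\begin{document}

\title{Effective transcendental Zilber-Pink by stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

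\begin{abstract}
We give a short proof of the effective function field Zilber-Pink
theorem of Pila and Scanlon for variations of Hodge structures. For a
Shimura variety $S$ the result reads as follows. If $K$ is a field
containing $\CC$ and $X \subseteq S_K$ is irreducible and Hodge generic,
then the unlikely points of $X$ which are nonconstant in each simple
factor of $S$ lie in a proper subvariety of degree at most $C\deg(X)^2$,
with $C$ computable from $S$. The exponent $2$ replaces $\dim S$ and is
optimal. The proof rests on classical Hodge theory, the constant rank
theorem and Cramer's rule. If $S$ has one simple factor, this accounts
for all nonconstant points. If it has several, the original statement,
read literally, contains the Zilber-Pink conjecture over $\CC$. We do not
prove that conjecture, but we show that the points left over lie above
unlikely points of complex subvarieties of quotients of $S$.
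\end{abstract}

\maketitle

\section{Introduction}

A subvariety $X$ of a Shimura variety $S$ has no reason to meet a
subvariety of dimension less than $\dim S - \dim X$. A point of $X$ which
does lie on a special subvariety of such small dimension is called
\emph{unlikely}. According to the Zilber-Pink conjecture, the unlikely
points are not Zariski dense in $X$ if $X$ is \emph{Hodge generic}, that
is, contained in no proper special subvariety. The same notions make
sense on the base of a variation of Hodge structures, with the
codimension of a special subvariety measured in the period domain.

Pila and Scanlon gave an effective analogue over function
fields~\cite[Theorem 2.15 and Corollary 3.8]{PS}. There $X$ is defined
over an extension $K$ of $\CC$, and the conclusion is that the nonconstant
unlikely points lie in a proper subvariety of degree at most
$C\deg(X)^{\dim S}$, where $C$ is computable and independent of $K$ and
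$X$. We give a short proof, which also lowers the exponent to its optimal
value. Here are two familiar cases (see Corollary~\ref{cor:ZP}).

\begin{cor}
Let $S$ be $\mathcal{A}_g$ or $Y(1)^n$. There is a computable constant
$C$ such that every Hodge generic irreducible $X \subseteq S_K$ has a
proper closed subvariety $Y$, with $\deg(Y) \leq C\deg(X)^2$, containing
all unlikely points of $X$ which are nonconstant (for $\mathcal{A}_g$) or
have no constant coordinate (for $Y(1)^n$).
\end{cor}

The distinction between the two cases is not made in~\cite{PS}. The
theorem is asserted there for all nonconstant points, but the argument
treats the smaller class of ``fully transcendental'' points, and the
passage from one class to the other fails. For products, the unrestricted
assertion implies the Zilber-Pink conjecture over $\CC$ with a uniform
bound. \emph{We do not prove that reading of the statement.} We prove the
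theorem as asserted when the adjoint group is $\QQ$-simple. For an
arbitrary group we prove it for all points which are nonconstant in each
simple factor, and these include the fully transcendental points.
Section~\ref{sec:constant} explains the difficulty and locates the
remaining points.

Our approach is to spread $X$ out to a complex variety $\cX$ and to work
on the bundle of period matrices over $\cX$, with its flat connection
form $\omega$. An unlikely point lifts to a horizontal germ in one of
finitely many subvarieties of this bundle. Away from a hypersurface of
degree $O(\deg X)$, we cover these subvarieties by smooth pieces which
dominate $\cX$ and on which $\omega$ has constant rank. On such a piece,
monodromy forces the rank to be large, and a count of tangent vectors
finishes the proof. The argument of~\cite{PS} uses the definability of
period maps, generalized Schwarzians, Morley sequences in differential
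fields, the Ax-Schanuel theorem of~\cite{BT19} for all powers of $S$, and
the differential B\'ezout theorem of~\cite{Bin}. We quote none of these.
Beyond textbook material, our inputs are Facts~\ref{fact:monodromy}
and~\ref{fact:algebraic} and the finiteness of the set of conjugacy
classes of semisimple subgroups of a complex algebraic group.

Several of the ideas come from earlier work. Lemma~\ref{lem:rank} is a
form of the Ax-Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and
Nagloo~\cite[Theorem A]{BCFN}. We prove it in full by their Lie algebra
method, which was applied to period maps in~\cite{Chiu,BT22}. Binyamini
and Daw~\cite{BiDa} and Baldi and Urbanik~\cite{BU} use the same bundle
to obtain effective forms of the geometric Zilber-Pink theorem
of~\cite{DR,BKU}. Their bounds concern complex varieties, whereas the
degree of $\cX$ is not controlled by that of $X$. Spreading out is
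combined with the geometric Zilber-Pink theorem by Barroero and
Dill~\cite{BaDi}, by Klingler and Tayou~\cite{KT}, and by Aslanyan, Dill,
Eterovi\'c and Fowler~\cite{ADEF}. The last paper contains, for Shimura
varieties and without degree bounds, a reduction to quotients like that
of Section~\ref{sec:constant}. What we add is the stratification with its
linear degree bound, and the observation that one constant rank stratum
already yields the theorem. There is then no need for multiplicity
estimates, for Ax-Schanuel in families, or for the geometric Zilber-Pink
theorem.

\section{Notation, classical facts and the main statement}

We begin by fixing the setting and recording what we need from Hodge
theory.

\begin{conv}
Varieties are reduced and quasi-projective. The degree of an embedded
variety is the sum of the degrees of the closures of its geometric
components. By B\'ezout's inequality
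$\deg(A \cap B) \leq \deg(A)\deg(B)$, applied to graphs, images and
preimages under a fixed morphism multiply degrees by at most a constant.
Throughout, $K$ is a field containing $\CC$, and a point of a $K$-variety
may have values in any extension of $K$.
\end{conv}

Let $S$ be an irreducible complex variety with a fixed embedding and a
polarizable integral variation of pure Hodge structures $\VV$. Let $\bG$
be the adjoint group of its generic Mumford-Tate group, $D$ the connected
Mumford-Tate domain, $\check{D}$ the compact dual, and
\[
\Phi : S \to \Gamma \backslash D
\]
the period map, where $\Gamma \leq \bG(\QQ) \cap \bG(\RR)^+$ is an
arithmetic group through which the monodromy acts. We allow $\VV$ to
exist only on a finite cover of $S$. Thus every connected pure Shimura
variety is an example, with $\Phi$ the identity.

Write $\bG = \bG_1 \times \cdots \times \bG_r$ with each $\bG_i$ simple
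over $\QQ$, and put $G = \bG(\CC)$ and $\fg = \operatorname{Lie} G$. The
spaces $D$, $\check{D}$ and $\fg$ decompose accordingly. For
$I \subseteq \{1,\ldots,r\}$, a subscript $I$ denotes projection to the
factors indexed by $I$, as in $\Phi_I : S \to \Gamma_I \backslash D_I$.
The complement of $I$ is $I'$.

\begin{Def}
View $o \in D$ as a homomorphism from the Deligne torus to $\bG_\RR$, and
let $\bH \leq \bG$ be a connected semisimple $\QQ$-subgroup normalized by
its image. The orbit $E = \bH(\RR)^+ o$ is a \emph{weakly special
subdomain}. It is open in the flag variety
$\check{E} = \bH(\CC)\,o \subseteq \check{D}$. It is \emph{special} if
$\bH$ can be taken to be the derived Mumford-Tate group of $o$. The images
of special subdomains in $\Gamma \backslash D$ are the special
subvarieties. A point is \emph{Hodge generic} if its period has
Mumford-Tate group $\bG$, or equivalently lies on no proper special
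subdomain.
\end{Def}

There are countably many special subdomains. So on a connected complex
manifold or an irreducible variety mapping to $S$, the Hodge generic
points are dense as soon as there is one.

\begin{Def}
For a point or an irreducible subvariety $A$ of $S_K$, let $\loc(A)$ be
the smallest closed complex subvariety of $S$ whose base change contains
$A$.
\begin{enumerate}
\item A point $a$ \emph{lies on} $E$ if $\Phi(\loc(a))$ is contained in
the image of $E$.
\item $I(a)$ is the set of $i$ such that $\Phi_i$ is constant on
$\loc(a)$.
\item An irreducible $X \subseteq S_K$ is \emph{Hodge generic} if
$\loc(X)$ has a Hodge generic point, that is, if $\Phi(\loc(X))$ lies in
no proper special subvariety.
\item $\delta_I(X)$ is the generic rank of $\Phi_I$ on $\loc(X)$.
\item A point of $X$ is \emph{unlikely} if it lies on a special $E$ with
$\dim X + \dim E < \dim D$.
\end{enumerate}
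\end{Def}

\begin{lem}
\label{lem:finite}
There is a finite set $\cL$ of smooth closed subvarieties of $\check{D}$
such that, for all $I$ and all weakly special $E$, every fibre of
$\check{E} \to \check{E}_I$ is a $G$-translate of a member of $\cL$.
\end{lem}

\begin{proof}
The fibres are smooth and are permuted transitively by $\bH(\CC)$. So it
suffices to see that there are finitely many $\check{E}$ up to
translation. The connected semisimple subgroups of $G$ form finitely many
conjugacy classes~\cite[Proposition 12.1]{Ri}, so we may fix $\bH(\CC)$.
The point $o \in \check{D}$ is determined by its Hodge cocharacter, which
has values in the normalizer of $\bH(\CC)$. Conjugate it within this
normalizer into a fixed maximal torus. A torus in $G$ has only finitely
many cocharacters with prescribed weights on $\fg$.
\end{proof}

The next two facts hold for any polarizable integral variation of Hodge
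structures on a smooth irreducible complex variety.

\begin{fact}[{\cite[Theorem 1]{An}, \cite[Theorem 7.22]{Sch}}]
\label{fact:monodromy}
The identity component of the Zariski closure of the monodromy group is a
normal subgroup of the generic Mumford-Tate group. If the monodromy is
finite, then the period map is constant.
\end{fact}

We use this as follows. Suppose that $S$ carries $\VV$, that $V \to S$ is
a morphism from a smooth irreducible variety with a Hodge generic point,
and that $\Phi_i$ is nonconstant on $V$. Then \emph{the Zariski closure
of the monodromy of $V$ contains $G_i$}. Indeed, its identity component
is a product of some of the $\QQ$-simple factors. If $G_i$ were missing,
the variation with fibre $\fg_i$ would have finite monodromy.

\begin{fact}[{\cite[II.5.9]{De}, \cite[Theorem 4.13]{Sch}}]
\label{fact:algebraic}
The flat bundle underlying the variation has an algebraic structure for
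which the connection, the Hodge filtration and all global flat tensors
are algebraic.
\end{fact}

Suppose that $S$ is smooth and carries $\VV$, and let
$\phi : \widetilde{S} \to D$ be the period map on the universal cover.
Put
\[
P = \pi_1(S) \backslash (\widetilde{S} \times G),
\]
where $\pi_1(S)$ acts on $G$ by left multiplication through the
monodromy. The coordinate $g \in G$ is a multivalued function on $P$,
while
\[
\omega = g^{-1}dg : TP \to \fg
\qquad \text{and} \qquad
\beta = g^{-1}\phi : P \to \check{D}
\]
are single valued. To see that they are algebraic, apply
Fact~\ref{fact:algebraic} to the variation with fibre $\fg$, a summand of
$\operatorname{End}\VV$. As $G$ is the identity component of
$\operatorname{Aut}\fg$, the space $P$ is a component of the variety of
Lie algebra isomorphisms $u$ from $\fg$ to the fibres of this bundle. That
variety is affine over $S$, and on it
$\operatorname{ad}\omega = u^{-1}\nabla u$ and
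$\beta(u) = u^{-1}F^\bullet$. We keep the symbols $g$, $\phi$, $\omega$
and $\beta$ for their pullbacks.

We can now state the theorem. It says that outside a subvariety of small
degree, a point is no more unlikely than its constant part.

\begin{thm}
\label{thm:main}
There is a constant $C$, depending only on $\Phi$ and the embedding of
$S$, with the following property. For every $K$ and every Hodge generic
irreducible closed $X \subseteq S_K$, there is a closed $Y \subsetneq X$
with $\deg(Y) \leq C\deg(X)^2$ such that, if a point
$a \in X \smallsetminus Y$ lies on a weakly special $E$ and $I = I(a)$,
then
\begin{equation}
\label{eq:main}
\dim X + \dim E - \dim D \;\geq\; \delta_I(X) + \dim E_I - \dim D_I .
\end{equation}
In particular, $\dim X + \dim E \geq \dim D$ if $I(a) = \varnothing$.
\end{thm}

\section{Strata of constant rank}
\label{sec:strata}

We first show what constant rank gives, then construct the strata, and
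then deduce the theorem. In the first lemma, $S$ is smooth and carries
$\VV$.

\begin{lem}
\label{lem:rank}
Let $V \to P$ be a morphism from a smooth irreducible complex variety
with a Hodge generic point. Suppose that $\omega : TV \to \fg$ has
constant rank and that $d\beta_i$ is not identically zero on its kernel.
Then $\omega(T_vV) \supseteq \fg_i$ for every $v \in V$.
\end{lem}

\begin{proof}
On any manifold over $P$ on which $\omega$ has constant rank, $g$ is
locally a submersion onto a submanifold $M$ of $G$, and the image of
$\omega$ at $v$ is $g(v)^{-1}T_{g(v)}M$. Hence
\begin{equation}
\label{eq:fibres}
\text{the image of $\omega$ is locally constant along the fibres of $g$.}
\end{equation}

The conclusion is a closed condition on $v$. We may therefore assume that
$v$ is Hodge generic and that $d\beta_i \neq 0$ on $\ker\omega_v$. Let $U$
be a small connected neighbourhood of $v$ in its fibre of $g$. Then
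$\phi_i = g_i\beta_i$ is nonconstant on the manifold $U$. The Zariski
closure of $U$ is irreducible. Let $V'$ be a smooth dense Zariski open
subset of it such that $\omega$ has constant rank on $TV'$.

The set $U \cap V'$ is the complement in $U$ of a proper analytic subset.
It is therefore connected and Zariski dense in $V'$, it has a Hodge
generic point, and $\phi_i$ is nonconstant on it. By~\eqref{eq:fibres}
for $V'$, the morphism $u \mapsto \omega(T_uV')$ from $V'$ to a
Grassmannian is constant on $U \cap V'$, hence on $V'$. Call its value
$\fh$. By~\eqref{eq:fibres} for $V$, we have
$\fh \subseteq \omega(T_vV)$. It remains to show that
$\fh \supseteq \fg_i$.

On $V'$ both $\omega$ and $d\omega$ take values in $\fh$, so the identity
$d\omega(\xi,\eta) = -[\omega(\xi),\omega(\eta)]$ shows that $\fh$ is a
Lie subalgebra. Let $H \leq G$ be the corresponding connected Lie
subgroup. On the universal cover of $V'$, the function $g$ takes values
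in a single coset $g_0H$, since $g^{-1}dg$ takes values in $\fh$. Thus the
monodromy of $V'$ lies in $g_0Hg_0^{-1}$. By Fact~\ref{fact:monodromy},
the Zariski closure $\overline{H}$ contains the normal subgroup $G_i$.

Let $\fs$ be a simple ideal of $\fg_i$. Since $\overline{H}$ normalizes
$\fh$, we have $[\fs,\fh] \subseteq \fs \cap \fh$, and $\fs \cap \fh$ is
an ideal of $\fs$. If it were zero, then $H$, and with it $\overline{H}$,
would centralize $\fs$, which $G_i$ does not. So $\fs \subseteq \fh$.
\end{proof}

The construction of the strata involves no Hodge theory. Let $T$ be a
smooth irreducible affine complex variety with trivial tangent bundle.
Let $\cX \subseteq \Aff^N \times T$ be closed, irreducible and dominant
over $T$, with generic fibre of dimension $k$ and degree $d$. Put
$R = \CC[\cX]$, and write $x$ and $y$ for the coordinates on $\Aff^N$ and
on a second space $\Aff^m$. No bound below may depend on $T$, not even on
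its dimension.

\begin{Def}
An element of $R[y]$ has \emph{size} at most $c$ if it is represented by
a polynomial in $\CC[T][x,y]$ of degree at most $cd$ in $x$ and at most
$c$ in $y$.
\end{Def}

Size is subadditive in products. It is not increased by forming sums,
taking coefficients or differentiating in $y$.

We also need to differentiate along $\cX$. Number the coordinates so that
$x_1,\ldots,x_k$ are algebraically independent over $\CC(T)$ in $R$. For
$j > k$, the projection of the generic fibre to the coordinates
$x_1,\ldots,x_k,x_j$ is dense in a hypersurface of degree at most $d$.
Let $F_j$ be its irreducible equation, with coefficients in $\CC[T]$.
Then $J = \prod_{j>k} \partial F_j/\partial x_j$ is nonzero in $R$ and
has size at most $N$. The set $\{F_{k+1} = \cdots = F_N = 0,\ J \neq 0\}$
is \'etale over $\Aff^k \times T$, and by dimension
$\cX^\circ = \cX \cap \{J \neq 0\}$ is one of its components. As $\theta$
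runs through $\partial/\partial x_1,\ldots,\partial/\partial x_k$ and a
frame on $T$, the vector fields
\[
J\theta - \sum_{j>k} \frac{J\,\theta(F_j)}{\partial F_j/\partial x_j}\,
\frac{\partial}{\partial x_j}
\]
form a frame on $\cX^\circ$. Adjoining the $\partial/\partial y_l$, we get
a frame on $\cX^\circ \times \Aff^m$ whose members raise size by at most
$N$.

\begin{Def}
A \emph{cell} of codimension $s$ and size at most $c$ is a set
\[
V = \{p_1 = \cdots = p_s = 0,\ \Delta \neq 0\}
\subseteq \cX^\circ \times \Aff^m ,
\]
where $0 \leq s \leq m$, the $p_j \in R[y]$ have size at most $c$, and
$\Delta$ is an $s \times s$ minor of $(\partial p_j/\partial y_l)$. For
$f \in R[y]$, we let $V[f]$ be the set of zeros of $f$ on those components
of $V$ on which $f$ is not identically zero.
\end{Def}

Let $z$ denote the $m-s$ coordinates $y_l$ which do not index a column of
$\Delta$. They make $V$ \'etale over $\cX^\circ \times \Aff^{m-s}$. So a
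cell is smooth, and each of its components dominates $\cX$. The next
lemma combines Perron's annihilating polynomial~\cite{Pe} with the device
of stratifying by partial derivatives, used for instance in~\cite{GV}.

\begin{lem}
\label{lem:cell}
Let $V$ be a cell of codimension $s$ and let $f \in R[y]$, both of size
at most a positive integer $c$. Put
\[
e = (m+1)c^m, \qquad \nu = \binom{ce+m}{m}, \qquad c' = ce\nu .
\]
There is a nonzero $q \in R$ of size at most $c'$ such that
$V[f] \cap \{q \neq 0\}$ is covered by at most $c'$ cells of codimension
$s+1$ and size at most $c'$. If $s = m$, this set is empty.
\end{lem}

\begin{proof}
Consider the monomials of degree at most $e$ in the $m+1$ polynomials
$p_1,\ldots,p_s,f,z$. They have size at most $ce$, so they lie in a free
$R$-module of rank $\nu$. Their number is
\[
\binom{e+m+1}{m+1} = (c^m+1)\binom{e+m}{m} > \nu .
\]
Cramer's rule gives a nontrivial linear relation among them with
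coefficients of size at most $c'$. Write it as
\[
\sum_{\alpha,j} \psi_{\alpha j}\, p^\alpha f^j = 0,
\qquad \psi_{\alpha j} \in R[z] .
\]
Fix a multi-index $\alpha$ with $|\alpha|$ minimal such that some
$\psi_{\alpha j}$ is nonzero, and let $\psi = \psi_{\alpha j_0}$ with
$j_0$ the least such $j$. Near any point of $V$, the $p_1,\ldots,p_s$ are
part of a system of local coordinates on $\cX^\circ \times \Aff^m$.
Applying $(\partial/\partial p)^\alpha$ in those coordinates and setting
$p = 0$, we find that $\sum_j \psi_{\alpha j}f^j = 0$ on $V$. On a
component where $f$ is not identically zero we may divide by $f^{j_0}$.
It follows that $\psi$ vanishes on $V[f]$.

Let $q \in R$ be a nonzero coefficient of $\psi$. At a point of $V[f]$
where $q \neq 0$, the polynomial $\psi$ vanishes to a finite positive
order in $z$. This is impossible if $s = m$. Otherwise, some iterated
$z$-derivative $p_{s+1}$ of $\psi$, possibly $\psi$ itself, vanishes at
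the point while some $\partial p_{s+1}/\partial z_l$ does not. Since
$p_{s+1} \in R[z]$, the product
$\Delta \cdot \partial p_{s+1}/\partial z_l$ is, up to sign, a Jacobian
minor of $p_1,\ldots,p_{s+1}$. So the point lies in a cell of codimension
$s+1$. There are at most $m\nu \leq c'$ choices of $p_{s+1}$ and $l$.
\end{proof}

\begin{prop}
\label{prop:strata}
Let $Z \subseteq \Aff^N \times \Aff^m$ be a closed complex subvariety,
$Z_\cX$ its preimage in $\cX \times \Aff^m$, and $\omega$ a finite tuple
of polynomial one-forms on $\Aff^N \times \Aff^m$. There is a nonzero
$Q \in R$ of bounded size such that $Z_\cX \cap \{Q \neq 0\}$ is covered
by finitely many smooth irreducible locally closed subvarieties
$V \subseteq Z_\cX$, each dominating $\cX$, with $\omega$ of constant rank
on $TV$. Here ``bounded'' means bounded by a computable function of $N$,
$m$, and the number and degrees of the forms and of the equations of $Z$.
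\end{prop}

\begin{proof}
Let $V$ be a cell of codimension $s$ and bounded size. Evaluate
$dp_1,\ldots,dp_s$ and the forms $\omega$ on our frame. This gives a
matrix $A$ with boundedly many rows and with entries of bounded size. The
rank of $\omega$ on $T_vV$ is $\operatorname{rank}A(v) - s$.

For each $\rho$ up to the number of rows, let $f_\rho$ be a general
$\CC$-linear combination of the $\rho \times \rho$ minors of $A$. It has
bounded size, however many columns there are, and it vanishes on a
component of $V$ only if all these minors do. Remove from $V$ the sets
$V[f]$, where $f$ runs through the $f_\rho$ and the equations of $Z$. Of
each component of $V$ there remains a dense open subset on which each $f$
vanishes everywhere or nowhere. On this subset $\omega$ has constant
rank, and the subset is either contained in $Z_\cX$ or disjoint from it.
Keep those of the first kind.

By Lemma~\ref{lem:cell}, the sets removed are covered by boundedly many
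cells of codimension $s+1$ and bounded size, apart from the zeros of
boundedly many nonzero $q \in R$ of bounded size. Repeat the construction
with these cells. If we start from the cell $\cX^\circ \times \Aff^m$ of
codimension $0$, nothing is left after $m+1$ rounds. Take for $Q$ the
product of $J$ and all the $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first reduce to the case that $S$ is smooth, is closed in $\Aff^N$,
and carries $\VV$. Partition $S$, independently of $X$, into finitely many
smooth irreducible affine pieces, each with a connected finite \'etale
cover carrying $\VV$. The generic point of $X$ lies in one piece. This
piece has a Hodge generic point, so it has the same $\bG$ and $D$. The
part of $X$ outside it has degree $O(\deg X)$, and we put it into $Y$. The
rest of $X$ is the image of any one component of its preimage in the
cover. Passing to that component changes degrees by bounded factors and
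does not affect~\eqref{eq:main}. This makes the reduction. Now $P$ is
affine. Embed it as a closed subvariety of $S \times \Aff^m$, and extend
the components of $\omega$ to polynomial forms on $\Aff^N \times \Aff^m$.

The variety $X$ is defined over a finitely generated subfield
$\CC(T) \subseteq K$, where we may take $T$ as above. Let
$\cX \subseteq S \times T$ be the irreducible closed subvariety whose
generic fibre gives $X$. It dominates $\loc(X)$, and
$\dim\cX = \dim X + \dim T$. Apply Proposition~\ref{prop:strata} to
$Z = \beta^{-1}(\Lambda)$ for each $\Lambda \in \cL$, and let $Q$ be the
product of the resulting elements of $R \subseteq K[X]$. It is nonzero and
has degree $O(\deg X)$ in $x$. So
\[
Y = X \cap \{Q = 0\}
\]
is a proper subvariety of $X$ of degree $O(\deg(X)^2)$.

Let $a \in X \smallsetminus Y$ lie on $E$, and put $I = I(a)$. Together
with the generic point of $T$, the point $a$ defines a point of $\cX$. Let
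$W \subseteq \cX$ be its closure over $\CC$. Then $W$ dominates both $T$
and $\loc(a)$, and $Q$ is not identically zero on $W$. Take a small ball
$U$ in the smooth locus of $W \cap \{Q \neq 0\}$, and a branch of $\phi$
on it. As $\Gamma$ is countable, $\phi(U)$ lies in a single
$\Gamma$-translate of $\check{E}$. Moreover, $\phi_i$ is constant on $U$
exactly when $i \in I$. By Lemma~\ref{lem:finite},
$\phi(U) \subseteq g_0\Lambda$ for some $g_0 \in G$ and
$\Lambda \in \cL$, where $\Lambda_I$ is a point and
$\dim\Lambda = \dim E - \dim E_I$.

The equation $g = g_0$ lifts $U$ to a submanifold of
$\beta^{-1}(\Lambda)_\cX$ on which $\omega = 0$. After shrinking $U$, this
lift lies in one of the finitely many strata $V$ of
Proposition~\ref{prop:strata}. Hence the kernel of $\omega$ on $TV$ has
rank at least $\dim W \geq \dim T$, and $d\beta_i$ is not identically
zero on this kernel for any $i \in I'$. As $V$ dominates $\loc(X)$, it has
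a Hodge generic point. By Lemma~\ref{lem:rank},
$\omega(T_vV) \supseteq \fg_{I'}$ for all $v \in V$.

Choose $v \in V$ above a smooth point $w \in \cX$ at which $\phi_I$ has
rank $\delta_I(X)$, and put
\[
B = \{\xi \in T_vV : \omega(\xi) \in \fg_{I'}\} .
\]
We have just shown that $\dim B \geq \dim T + \dim\fg_{I'}$. For an upper
bound, consider the projection $B \to T_w\cX$. We have
$\phi_I = g_I\beta_I$, where $\beta_I$ is constant on $V$ and $dg_I$
vanishes on $B$. So the image lies in $\ker d\phi_I$, which has dimension
$\dim\cX - \delta_I(X)$. The kernel of the projection is tangent to a
fibre of $P$. On this fibre, $\omega$ identifies the tangent space with
$\fg$, and $d\beta$ maps $\fg_{I'}$ onto the tangent space of
$\Lambda_I \times \check{D}_{I'}$, because $G_{I'}$ acts transitively on
$\check{D}_{I'}$. Since $\beta(V) \subseteq \Lambda$, the kernel has
dimension at most $\dim\fg_{I'} - \dim D_{I'} + \dim\Lambda$. Comparing
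the bounds gives
\[
\dim T \leq \dim\cX - \delta_I(X) - \dim D_{I'} + \dim E - \dim E_I ,
\]
which is~\eqref{eq:main}.
\end{proof}

The effective Zilber-Pink theorem follows at once.

\begin{cor}
\label{cor:ZP}
Let $X \subseteq S_K$ be irreducible and Hodge generic. There is a closed
$Y \subsetneq X$ with $\deg(Y) \leq C\deg(X)^2$ which contains
\begin{enumerate}
\item every unlikely point $a$ with $I(a) = \varnothing$, and in
particular every unlikely point which is fully transcendental in the
sense of~\cite[Definition 2.13]{PS};
\item every unlikely point outside $S(\CC)$, if $\bG$ is $\QQ$-simple and
$\Phi$ has finite fibres.
\end{enumerate}
\end{cor}

\begin{proof}
For an unlikely point the left side of~\eqref{eq:main} is negative, and
for $I = \varnothing$ the right side is zero. If $i \in I(a)$, then $a$
lies on a fibre of $D \to D_i$. The image of such a fibre is what
\cite{PS} calls semiconstant, and a fully transcendental point is by
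definition on no semiconstant variety. In case~(2), $I(a) \neq \varnothing$
forces $\Phi$ to be constant on $\loc(a)$, so that $a \in S(\CC)$.
\end{proof}

\begin{Rk}
It is a standing convention in~\cite[Remark 2.5]{PS} that $\Phi$ is
injective. The dimension hypotheses of Theorem 2.15 and Corollary 3.8
there then imply that the points considered are unlikely in our sense.
Our bound implies one of the form $C\deg(X)^{\dim S}$, because when $S$ is
a curve either $Y$ is empty or $X = S_K$. As in~\cite[Remark 3.9]{PS}, the
constant is computed from the equations of the auxiliary objects. Here
these are the partition and covers of $S$, the form $\omega$, and the
varieties $\beta^{-1}(\Lambda)$. For $Y(1)^n$ they are explicit: $\omega$
comes from the Legendre equation, and the $\Lambda$ are cut out in
$(\mathbb{P}^1)^n$ by equations $z_i = z_j$ and $z_i = 0$. The argument
of~\cite{PS} is also phrased for abstract bi-algebraic maps, conditionally
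on an Ax-Schanuel hypothesis. We have kept to period maps.
\end{Rk}

\begin{Rk}
Apply the corollary again to the Hodge generic components of $Y$, and so
on. It follows that the points in~(1) lie on finitely many proper special
subvarieties; compare~\cite[Theorem 3.4]{PS}.
\end{Rk}

\begin{Rk}
The exponent $2$ cannot be lowered. Let $K$ be algebraically closed, and
let $\Pi \subseteq Y(1)^3_K$ be a plane with coefficients algebraically
independent over $\CC$. The special curves without constant coordinates
are Zariski dense in $Y(1)^3$. They meet the generic plane $\Pi$ in a
Zariski dense set of points without constant coordinates. For $d \geq 2$,
choose $d(d+3)/2$ of these points in general position, and let
$X \subseteq \Pi$ be the curve of degree $d$ through them. The sections of
special surfaces by $\Pi$ are irreducible by Bertini's theorem, and only
finitely many have degree $d$. So $X$ is irreducible and Hodge generic,
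and $Y$ must contain all the chosen points.
\end{Rk}

\section{Nonconstant points with constant coordinates}
\label{sec:constant}

In this section $S$ is a Shimura variety, and we consider the nonconstant
points with $I(a) \neq \varnothing$. We first show why they cannot simply
be added to Corollary~\ref{cor:ZP}.

\begin{prop}
\label{prop:hard}
Let $S_0$ be a Shimura variety and $K = \CC(t)$. Suppose that in no Hodge
generic irreducible subvariety of $(S_0 \times Y(1))_K$ are the
nonconstant unlikely points Zariski dense. Then the Zilber-Pink conjecture
holds for the complex subvarieties of $S_0$.
\end{prop}

\begin{proof}
Let $X_0 \subseteq S_0$ be irreducible and Hodge generic, and put
$X = X_0 \times \{t\}$. Then $\loc(X) = X_0 \times Y(1)$. Its generic
Mumford-Tate group surjects onto the group of $S_0$ and, by monodromy,
contains $1 \times \operatorname{PGL}_2$. So $X$ is Hodge generic. If
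$a \in X_0(\CC)$ lies on a special $Z_0$ of codimension greater than
$\dim X_0$, then $(a,t)$ is nonconstant and lies on $Z_0 \times Y(1)$,
which is special of the same codimension.
\end{proof}

\begin{Rk}
Restricting to strongly special subvarieties, as
in~\cite[Corollary 3.8]{PS}, does not remove the difficulty. In $Y(1)^n$
these are the special subvarieties without constant coordinates, and
$Z_0 \times Y(1)$ is one whenever $Z_0$ is. The statement would therefore
bound by $C\deg(X_0)^{n+1}$ the number of points in which a Hodge generic
complex curve $X_0 \subseteq Y(1)^n$ meets the strongly special
subvarieties of codimension two. Such assertions belong to the arithmetic
side of the conjecture. For recent work on that side see~\cite{Pa}, and
the preprint~\cite{Op} cited in~\cite{ADEF}, which we have not consulted.

The step of~\cite{PS} which fails is Remark 3.6. It asserts that the
nonconstant points of $X$ in a certain differentially constructible set
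$\Xi_{\bH}$ are not Zariski dense. When $\bH$ contains the last factor
$\operatorname{PGL}_2$, the description of $\Xi_{\bH}$
in~\cite[Lemma 3.1]{PS} shows that it contains all of
$X_0(\CC) \times \{t\}$.
\end{Rk}

Conversely, every point missed by Corollary~\ref{cor:ZP} comes from an
unlikely intersection over $\CC$, up to another subvariety of quadratic
degree. This is an effective analogue of~\cite[Theorem 1.2]{ADEF}. Write
$X_I$ for the Zariski closure of $\Phi_I(X)$ in
$(\Gamma_I \backslash D_I)_K$.

\begin{prop}
After enlarging $C$, one can choose $Y$ in Corollary~\ref{cor:ZP} so that
the following holds. If $a \in X \smallsetminus Y$ is nonconstant and
unlikely, then $I = I(a)$ is a nonempty proper subset of
$\{1,\ldots,r\}$, the variety $X_I$ is defined over $\CC$, and $\Phi_I(a)$
is an unlikely complex point of $X_I$.

In particular, $Y$ contains all nonconstant unlikely points unless, for
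some nonempty proper $I$, the variety $X_I$ is a proper subvariety defined
over $\CC$.
\end{prop}

\begin{proof}
Fix embeddings of the quotients. Each $X_I$ has degree $O(\deg X)$, so it
is cut out by forms of degree $O(\deg X)$. Expand these forms in a basis
of $K$ over $\CC$. The resulting complex forms vanish at the complex
points of $X_I$. If $X_I$ is not defined over $\CC$, then one of them does
not vanish on all of $X_I$. In that case, add to the $Y$ of
Theorem~\ref{thm:main} the preimage in $X$ of its zero set. This is a
proper subvariety of degree $O(\deg(X)^2)$.

Now let $a$ be as in the statement. The set $I$ is proper because $a$ is
nonconstant, and nonempty by Corollary~\ref{cor:ZP}. As $\Phi_I(a)$ is a
complex point and $a \notin Y$, the variety $X_I$ is defined over $\CC$,
and $\delta_I(X) = \dim X_I$. Let $a$ lie on a special $E$ with
$\dim X + \dim E < \dim D$. Then $\Phi_I(a)$ lies on the special subdomain
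$E_I$, and~\eqref{eq:main} gives $\dim X_I + \dim E_I < \dim D_I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An}
Y.~Andr\'e, \emph{Mumford-Tate groups of mixed Hodge structures and the
theorem of the fixed part}, Compositio Math., 82 (1992), pp.~1--24.

\bibitem{ADEF}
V.~Aslanyan, G.~A. Dill, S.~Eterovi\'c, and G.~Fowler, \emph{Generic
Zilber-Pink for Shimura varieties}, arXiv:2612.22702 (2026).

\bibitem{BT19}
B.~Bakker and J.~Tsimerman, \emph{The Ax-Schanuel conjecture for
variations of Hodge structures}, Invent. Math., 217 (2019), pp.~77--94.

\bibitem{BT22}
B.~Bakker and J.~Tsimerman, \emph{Functional transcendence of periods and
the geometric Andr\'e-Grothendieck period conjecture}, arXiv:2208.05182
(2022).

\bibitem{BKU}
G.~Baldi, B.~Klingler, and E.~Ullmo, \emph{On the distribution of the
Hodge locus}, Invent. Math., 235 (2024), pp.~441--487.

\bibitem{BU}
G.~Baldi and D.~Urbanik, \emph{Effective atypical intersections and
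applications to orbit closures}, arXiv:2406.16628 (2024).

\bibitem{BaDi}
F.~Barroero and G.~A. Dill, \emph{Distinguished categories and the
Zilber-Pink conjecture}, Amer. J. Math., 147 (2025), pp.~715--778.

\bibitem{Bin}
G.~Binyamini, \emph{Bezout-type theorems for differential fields},
Compos. Math., 153 (2017), pp.~867--888.

\bibitem{BiDa}
G.~Binyamini and C.~Daw, \emph{Effective computations for weakly optimal
subvarieties}, arXiv:2105.12760 (2021).

\bibitem{BCFN}
D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, and J.~Nagloo, \emph{A
differential approach to Ax-Schanuel, I}, arXiv:2102.03384 (2021).

\bibitem{Chiu}
K.~C.~T. Chiu, \emph{Ax-Schanuel with derivatives for mixed period
mappings}, arXiv:2110.03489 (2021).

\bibitem{DR}
C.~Daw and J.~Ren, \emph{Applications of the hyperbolic Ax-Schanuel
conjecture}, Compos. Math., 154 (2018), pp.~1843--1888.

\bibitem{De}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers
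r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{GV}
A.~Gabrielov and N.~Vorobjov, \emph{Complexity of stratifications of
semi-Pfaffian sets}, Discrete Comput. Geom., 14 (1995), pp.~71--91.

\bibitem{KT}
B.~Klingler and S.~Tayou, \emph{The Zilber-Pink conjecture for varieties
not defined over $\overline{\QQ}$}, arXiv:2504.00865 (2025).

\bibitem{Op}
OpenAI, \emph{Effective Zilber-Pink for mixed Shimura varieties},
preprint, December 2026.

\bibitem{Pa}
G.~Papas, \emph{The Zilber-Pink conjecture for curves in $Y(1)^3$},
arXiv:2611.39180 (2026).

\bibitem{Pe}
O.~Perron, \emph{Algebra I: Die Grundlagen}, de Gruyter, Berlin, 1927.

\bibitem{PS}
J.~Pila and T.~Scanlon, \emph{Effective transcendental Zilber-Pink for
variations of Hodge structures}, arXiv:2105.05845 (2021).

\bibitem{Ri}
R.~W. Richardson, \emph{A rigidity theorem for subalgebras of Lie and
associative algebras}, Illinois J. Math., 11 (1967), pp.~92--110.

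\bibitem{Sch}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the
period mapping}, Invent. Math., 22 (1973), pp.~211--319.

\end{thebibliography}

\end{document}
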